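\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\centerline{\bf Dislocation Defects and the Optimal Diophantine Condition}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider a Schr\"odinger operator on the line whose potential, of period $a$, has been cut open to receive a defect of unit width. Bronski and Rapti showed that every high spectral gap contains exactly one eigenvalue, provided that a rescaled mean of the defect avoids a Diophantine set $\F_a$. For almost every $a$, however, that set is the whole line. We replace it by a subset which has measure zero for every $a$, and prove that for piecewise $C^1$ potentials no smaller set will do. For irrational $a$ the new set has Hausdorff dimension $1-2/\mu(a)$, where $\mu$ is the irrationality exponent. For a fixed mean, the exceptional periods form a set of dimension $2/3$. We also give a criterion separating the resonant gaps with $0$, $1$ and $2$ eigenvalues, valid for locally integrable potentials and for defects with inverse-square tails. Finally, for a given crystal and defect, we compute the dimension of the set of exceptional periods from the gap lengths.
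\end{abstract}

\section{Introduction}

A defect in a periodic medium can trap waves at energies which the perfect medium does not transmit. Impurity levels in crystals and cavity modes in photonic structures are the standard examples. The trapped waves correspond to eigenvalues in gaps of the essential spectrum, and a basic problem is to count them.

In one dimension the count goes back to Rofe-Beketov \cite{RB}, Zheludev \cite{Z} and Firsova; see Gesztesy and Simon \cite{GS}. If a periodic potential is perturbed by $w$, with $(1+|x|)w\in L^1$, then
\begin{itemize}
\item each gap contains finitely many eigenvalues;
\item each sufficiently high gap contains at most two;
\item each sufficiently high open gap contains exactly one if $\int w\ne0$.
\end{itemize}
For compactly supported $w$ with $\int w=0$, Korotyaev \cite{K2} distinguished between no and two eigenvalues in the $n$th gap by means of a Fourier coefficient of $w$, up to an error $O(1/n)$. Junctions and pure dislocations are studied in \cite{K1,DPR,HK}.

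The work closest to ours is that of Bronski and Rapti \cite{BR}, who inserted a piecewise $C^1$ defect $q_{def}$ of width $1$ into a piecewise $C^1$ potential $q_{per}$ of period $a$. Let $\Delta q$ be the mean of $q_{def}$ minus the mean of $q_{per}$, and let $\F_a$ be the set of limit points of $m(n-am)$ as the integers $m,n$ tend to infinity. Their main theorem says that all high open gaps contain exactly one eigenvalue if $a\Delta q/2\pi^2\notin\F_a$. Otherwise a subsequence of gaps may contain $0$, $1$ or $2$. They also show that $\F_a=\R$ for almost every $a$. So their theorem leaves open whether one eigenvalue per gap is the typical behavior.

We answer this question, for the somewhat more general problem
\begin{equation}\label{schro}
-u''+(q_0+W)u=Eu,\qquad
q_0(x)=\begin{cases}q_{per}(x),&x\le0,\\ \bar q,&0<x<1,\\ q_{per}(x-1),&x\ge1.\end{cases}
\end{equation}
Here $q_{per}$ is real, locally integrable and $a$-periodic with mean $\bar q$, and $W$ is real with
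\begin{equation}\label{tail}
\sup_{R\ge0}\,(1+R)\int_{|x|>R}|W|\,dx<\infty .
\end{equation}
We put $\Delta q=\int_\R W$. Condition \eqref{tail} admits both the classical first moment condition and tails of size $x^{-2}$. The model of \cite{BR} is the \emph{compact case}, in which $W=q_{def}-\bar q$ on $(0,1)$ and $W=0$ elsewhere.

The paper is organized as follows. Section 2 describes the Pr\"ufer angles of the decaying solutions. In Section 3 we obtain an exact count and evaluate it in high gaps, including the resonant ones (Theorem \ref{tri}). This leads to the main result, Theorem \ref{main}. For piecewise $C^1$ potentials, the data $a$ and $\Delta q$ force one eigenvalue into every high open gap \emph{if and only if}
\[
m\,\Bigl|m(n-am)-\frac{a\Delta q}{2\pi^2}\Bigr|\longrightarrow\infty\qquad(m,n\to\infty).
\]
For every $a$ this holds for almost every $\Delta q$. For every $\Delta q$ it holds for all $a$ outside a set of dimension exactly $2/3$. We then fix the shapes of the crystal and the defect, vary the period, and measure the exceptional set in terms of the gap lengths (Theorem \ref{metric}). We close with an example.

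\section{Preliminaries}

\subsection{Basic definitions and equations}

Equation \eqref{schro} is in the limit point case at both ends, and its essential spectrum is that of the periodic problem. We write $\G_n=(E_n^-,E_n^+)$, $n\ge1$, for the gaps, $\gamma_n$ for their lengths and $\tau_n$ for their midpoints. A gap is \emph{open} if $\gamma_n>0$, and then $D_n$ denotes the number of eigenvalues in it. We set
\[
\hat q_n=\frac1a\int_0^aq_{per}(x)e^{-2\pi inx/a}dx,\qquad \hat W(\xi)=\int_\R W(x)e^{-i\xi x}dx .
\]

Given a scale $\kappa>0$, write a real solution of $-u''+pu=Eu$ as $u=r\sin\Theta$, $u'=\kappa r\cos\Theta$. With $g=E-\kappa^2-p$ we have
\begin{equation}\label{prufer}
\Theta'=\kappa+\frac g\kappa\sin^2\Theta,\qquad (\log r)'=-\frac g{2\kappa}\sin2\Theta .
\end{equation}
The solution $\Theta(x;E,\theta)$ with initial value $\theta$ at $x=0$ satisfies
\begin{equation}\label{deriv}
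\partial_\theta\Theta(x)=\frac{r(0)^2}{r(x)^2},\qquad
\partial_E\Theta(x)=\frac1{\kappa r(x)^2}\int_0^xu^2 .
\end{equation}
When discussing $\G_n$ we take $\kappa=\pi n/a$.

We use the following facts from Floquet theory \cite{BES,W}. The periodic equation has a real solution with $u(x+a)=\lambda u(x)$ and $n$ zeros per period exactly when $E\in[E_n^-,E_n^+]$. Inside an open gap there are two such solutions up to scalars, one with $|\lambda|>1$ and one with $|\lambda|<1$. At each of its edges there is only one, and $|\lambda|=1$.

We also need two theorems of metric number theory. Here $\Hm^d$ is Hausdorff measure, $\dim$ is Hausdorff dimension, and $\varphi$ is Euler's function. If $B$ is an interval of radius $R$, then $B^d$ is the concentric interval of radius $R^d$.

\smallskip\noindent{\bf Mass transference} (Beresnevich and Velani \cite{BV}). Let $0<d\le1$, and let $B_i$ be intervals with radii tending to $0$. If almost every point of an interval $I$ lies in infinitely many $B_i^d$, then $\Hm^d(I\cap\limsup B_i)=\Hm^d(I)$. (This local form follows from the one on $\R$ by adjoining intervals outside $I$.)

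\smallskip\noindent{\bf Duffin--Schaeffer theorem} (Koukoulopoulos and Maynard \cite{KM}). If $R_n\ge0$ and $\sum\varphi(n)R_n=\infty$, then almost every $b$ satisfies $|b-m/n|\le R_n$ for infinitely many coprime pairs $m,n$.

\subsection{Preliminary lemmas}

For piecewise smooth potentials the effects that we study have size $1/n$. We therefore need errors $o(1/n)$ rather than $O(1/n)$.

\begin{lemma}\label{expand}
Fix $\ell,C>0$ and a real $p\in L^1(0,\ell)$. As $\kappa\to\infty$, uniformly in $\theta\in\R$, $|E-\kappa^2|\le C$ and $0\le x\le\ell$,
\begin{gather}
\frac{r(x)}{r(0)}=1+o(\kappa^{-1}),\qquad
\Theta(x)=\theta+\kappa x+\frac1{2\kappa}\int_0^xg+o(\kappa^{-1}),\label{first}\\
2\kappa\bigl(\Theta(\ell)-\theta-\kappa\ell\bigr)=\int_0^\ell g(x)\bigl(1-\cos(2\theta+2\kappa x)\bigr)dx+o(\kappa^{-1}).\label{second}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{prufer}, $\Theta(x)=\theta+\kappa x+O(\kappa^{-1})$. The Riemann--Lebesgue lemma is uniform on compact subsets of $L^1$, so $\int_0^xge^{2i\Theta}=o(1)$ uniformly. This gives \eqref{first}. Substituting \eqref{first},
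\[
\int_0^\ell ge^{2i\Theta}=e^{2i\theta}\int_0^\ell g(x)e^{2i\kappa x}\Bigl(1+\frac i\kappa\int_0^xg\Bigr)dx+o(\kappa^{-1}).
\]
The term containing $i/\kappa$ is $o(\kappa^{-1})$ for the same reason. The left side of \eqref{second} equals $\int_0^\ell g(1-\cos2\Theta)$, so \eqref{second} follows.
\end{proof}

For the periodic equation, $\Theta(a;E,\theta)-\theta$ is strictly increasing in $E$. It tends to $+\infty$ as $E\to+\infty$ and has a nonpositive limit as $E\to-\infty$. So there is a unique $E=\nu_n(\theta)$ with $\Theta(a;E,\theta)=\theta+n\pi$. The function $\nu_n$ is smooth and $\pi$-periodic, and its range is $[E_n^-,E_n^+]$. The next lemma shows that it is nearly sinusoidal, however narrow the gap.

\begin{lemma}\label{nu}
There are angles $\theta_n^-<\theta_n^+<\theta_n^-+\pi$ with $\nu_n(\theta_n^\pm)=E_n^\pm$ and the following properties.
\begin{itemize}
\item[(i)] If $\G_n$ is open, $\nu_n$ is strictly increasing on $[\theta_n^-,\theta_n^+]$ and strictly decreasing on $[\theta_n^+-\pi,\theta_n^-]$. Let $\alpha_L(E)$ and $\alpha_R(E)$ be the respective inverse functions. For $E\in\G_n$ they are the initial angles of the solutions decaying at $-\infty$ and at $+\infty$.
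\item[(ii)] We have $\theta_n^+-\theta_n^-=\pi/2+O(1/n)$ and, uniformly in $\theta$,
\[
\nu_n(\theta)=\tau_n+\tfrac12\gamma_n\cos2(\theta-\theta_n^+)+O(\gamma_n/n).
\]
\item[(iii)] With $\zeta_n=-e^{2i\theta_n^+}$, we have $\tau_n=\kappa^2+\bar q+o(1/n)$ and $\frac12\gamma_n\zeta_n=\hat q_n+o(1/n)$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{deriv}, $\nu_n'(\theta)=(1-\lambda^{-2})/\partial_E\Theta(a)$, where $\lambda$ is the multiplier of the corresponding solution. For an open gap, $\nu_n$ therefore has just two critical points modulo $\pi$, and (i) follows. For a closed gap $\nu_n$ is constant, and we take any angles with $\theta_n^+-\theta_n^-=\pi/2$.

Since $\kappa a=n\pi$, formula \eqref{second} reads
\[
2\kappa\bigl(\Theta(a)-\theta-n\pi\bigr)=a\bigl[E-\kappa^2-\bar q+\re(e^{2i\theta}\overline{\hat q_n})\bigr]+o(1/n).
\]
This changes sign between $E=\kappa^2\pm(|\bar q|+1)$. Hence
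\begin{equation}\label{nufourier}
\nu_n(\theta)=\kappa^2+\bar q-\re(e^{2i\theta}\overline{\hat q_n})+o(1/n),
\end{equation}
and in particular $\gamma_n\to0$.

For (ii) we may assume that the gap is open. Normalize $r(0)=1$. Then
\[
F(E,\theta)=r(a)\sin(\Theta(a)-\theta-n\pi)=(-1)^n\bigl(u(a)\cos\theta-\kappa^{-1}u'(a)\sin\theta\bigr)
\]
is a quadratic form in $(\sin\theta,\cos\theta)$. For $E$ in the closed gap, \eqref{deriv} and \eqref{first} give $\partial_E\Theta(a)=\frac a{2\kappa}(1+O(1/n))$. Integrating from $\nu_n(\theta)$ to $E$, we find
\[
F(E,\theta)=\frac a{2\kappa}\bigl(E-\nu_n(\theta)\bigr)\bigl(1+O(1/n)\bigr).
\]
At $E=E_n^\pm$ the form is semidefinite and vanishes at $\theta_n^\pm$, so it is a multiple of $\sin^2(\theta-\theta_n^\pm)$. Maximizing over $\theta$ identifies the multiple:
\[
|E_n^\pm-\nu_n(\theta)|=\gamma_n\sin^2(\theta-\theta_n^\pm)\bigl(1+O(1/n)\bigr).
\]
The upper sign gives the formula for $\nu_n$. Adding the two relations gives $e^{2i\theta_n^+}+e^{2i\theta_n^-}=O(1/n)$, which completes (ii). Comparing (ii) with \eqref{nufourier} and using $\gamma_n\to0$, we obtain (iii).
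\end{proof}

Next we account for the tails of $W$, by a Riccati argument of the kind used in nonoscillation theory \cite{H}.

\begin{lemma}\label{tails}
For large $n$ with $\G_n$ open, there are continuous functions $\delta_L,\delta_R=O(1/n)$ on $[E_n^-,E_n^+]$ with the following properties. For $E\in\G_n$, the solution of \eqref{schro} that is square integrable at $-\infty$ has angle $\alpha_L+\delta_L$ at $x=0$. The one that is square integrable at $+\infty$ has angle $\alpha_R+\delta_R$ at $x=1$. At the edges,
\begin{align*}
2\kappa\delta_L(E_n^\pm)&=-\int_{-\infty}^0W(x)\bigl(1-\cos(2\theta_n^\pm+2\kappa x)\bigr)dx+o(1/n),\\
2\kappa\delta_R(E_n^\pm)&=\int_1^\infty W(x)\bigl(1-\cos(2\theta_n^\pm+2\kappa(x-1))\bigr)dx+o(1/n).
\end{align*}
In the compact case one can take $\delta_L=\delta_R=0$, for every $n\ge1$.
\end{lemma}

\begin{proof}
The last assertion is Lemma \ref{nu}(i). We treat the right half-line, translated to start at $0$. The left one is handled in the same way, with integrals from $-\infty$.

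Let $r,\Theta,g$ belong to the periodic equation, with initial angle $\alpha_R(E)$. The integral of $|g|$ over a period is bounded uniformly in $n$. Since $r(x+a)\le r(x)$, \eqref{prufer} gives $r(y)\le2r(x)$ for $y\ge x$ and large $n$. Substitution shows that $\Theta+\arctan t$ solves the angle equation for $q_{per}+W$ if
\[
\kappa(r^2t)'=r^2\bigl[gt^2\cos2\Theta-W(\sin\Theta+t\cos\Theta)^2\bigr].
\]
We therefore solve
\begin{equation}\label{fix}
t(x)=\frac1\kappa\int_x^\infty\frac{r(y)^2}{r(x)^2}\bigl[W(\sin\Theta+t\cos\Theta)^2-gt^2\cos2\Theta\bigr]dy
\end{equation}
among continuous functions with $\|t\|=\sup(1+x)|t(x)|\le1$. Both $\int_x^\infty|W|$ and $\int_x^\infty|g|(1+y)^{-2}dy$ are $O(1/(1+x))$. So the right side of \eqref{fix} has norm $O(1/n)$ and Lipschitz constant $O(1/n)$, and there is a fixed point with $\|t\|=O(1/n)$.

The Picard iterates starting from $0$ converge uniformly in $E$, and each is pointwise continuous in $E$ by dominated convergence. Thus $\delta_R=\arctan t(0)$ is continuous on the closed gap. If $r_1$ is the amplitude of the perturbed solution, then $|(\log(r_1/r))'|\le(|gt|+|W|)/\kappa$. Hence $r_1/r$ grows at most polynomially. For $E\in\G_n$ the amplitude $r$ decays exponentially, so the perturbed solution is square integrable.

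At $E=E_n^\pm$, the functions $r$ and $\Theta-\kappa x$ are periodic. So is $G(x)=\int_0^x(\bar q-q_{per})$. By \eqref{first} and Lemma \ref{nu}(iii), uniformly for $x\ge0$,
\[
r(x)/r(0)=1+o(1/n),\qquad \Theta(x)=\theta_n^\pm+\kappa x+G(x)/2\kappa+o(1/n).
\]
Equation \eqref{fix} becomes
\[
2\kappa t(x)=\int_x^\infty W\,(1-\cos2\Theta+2t\sin2\Theta)\,dy+o(1/n).
\]
The Riemann--Lebesgue lemma first gives $2\kappa t(x)=\int_x^\infty W+o(1)$, uniformly in $x$. We insert this on the right and apply that lemma to the fixed functions $W(y)\int_y^\infty W$ and $WG$. It follows that the term $2t\sin2\Theta$ contributes $o(1/n)$, and that $\Theta$ may be replaced by $\theta_n^\pm+\kappa y$ with error $o(1/n)$. Now take $x=0$.
\end{proof}

\section{Counting the Defects}

We count eigenvalues by comparing Pr\"ufer angles at the two band edges, as in relative oscillation theory \cite{KT}; see also \cite{DPR}. Let $\Theta_{def}$ be the angle for \eqref{schro} on $[0,1]$. Define the rotations across the defect by
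\[
\rho_n^\pm=\Theta_{def}\bigl(1;E_n^\pm,\theta_n^\pm+\delta_L(E_n^\pm)\bigr)-\theta_n^\pm-\delta_R(E_n^\pm).
\]

\begin{proposition}\label{exact}
Let $\G_n$ be open, with $n$ large, or with any $n\ge1$ in the compact case. Then
\[
D_n=\lceil\rho_n^+/\pi\rceil-\lfloor\rho_n^-/\pi\rfloor .
\]
In particular, if $|\rho_n^\pm-\pi m|<\pi$ for an integer $m$, then
\begin{equation}\label{ind}
D_n=\mathbf 1\{\rho_n^+>\pi m\}+\mathbf 1\{\rho_n^-<\pi m\}.
\end{equation}
\end{proposition}

\begin{proof}
The function $\Phi(E)=\Theta_{def}(1;E,\alpha_L+\delta_L)-\alpha_R-\delta_R$ is continuous on the closed gap. The eigenvalues in $\G_n$ are the points where $\Phi\in\pi\mathbb Z$. Inside the gap, the angle of the solution that is square integrable at $-\infty$ increases strictly with $E$, while the angle of the solution that is square integrable at $+\infty$ decreases. This is the usual monotonicity of Weyl functions \cite{W}, and it makes $\Phi$ strictly increasing. Lemma \ref{nu}(i) gives $\Phi(E_n^-)=\rho_n^-$ and $\Phi(E_n^+)=\rho_n^++\pi$. It remains to count the multiples of $\pi$ strictly between these values.
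\end{proof}

\begin{remark}
In the compact case this replaces the two-sided bound of \cite[Theorem 1]{BR} by an equality. It does not require the gap to lie above $q_{def}$.
\end{remark}

\subsection{Large gap number asymptotics}

Let $m$ be an integer nearest to $n/a$. The count is governed by a competition between two quantities,
\[
X_n=\frac{2\pi^2}a\,m(n-am)-\Delta q,\qquad
Y_n=\frac{\gamma_n}2-\re\Bigl(\overline{\zeta_n}\,\hat W(2\pi n/a)\Bigr).
\]
The first is the Diophantine error of \cite{BR}. The second tends to $0$ and depends on the shapes of the potentials. By Lemma \ref{nu}(iii), $\gamma_n/2$ and $\zeta_n$ are essentially the modulus and phase of $\hat q_n$.

\begin{theorem}\label{tri}
Assume \eqref{tail}. There is a positive sequence $\epsilon_n=o(1/n)$ such that every sufficiently high open gap satisfies $D_n\le2$ and
\[
D_n=\begin{cases}1&\text{if } |X_n|>|Y_n|+\epsilon_n,\\
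2&\text{if } Y_n>|X_n|+\epsilon_n,\\
0&\text{if } Y_n<-|X_n|-\epsilon_n.\end{cases}
\]
\end{theorem}

\begin{proof}
On $(0,1)$ and at $E=E_n^\pm$ we have $g=\pm\gamma_n/2-W+o(1/n)$. We apply \eqref{second} with $\theta=\theta_n^\pm+\delta_L$. Since $\gamma_n=o(1)$ and $\int_0^1e^{2i\kappa x}dx=O(1/n)$, the constant part of $g$ contributes $\pm\gamma_n/2+o(1/n)$. Since $\delta_L=O(1/n)$ and $\int_0^1We^{2i\kappa x}dx=o(1)$, we may drop $\delta_L$ from the cosine. Adding the contributions of Lemma \ref{tails},
\begin{equation}\label{rho}
2\kappa(\rho_n^\pm-\kappa)=\pm\frac{\gamma_n}2-\Delta q+\re\bigl(e^{2i\theta_n^\pm}(w_1+e^{-2i\kappa}w_2)\bigr)+o(1/n).
\end{equation}
Here $w_1$ and $w_2$ are the integrals of $We^{2i\kappa x}$ over $x<1$ and $x>1$, and both tend to $0$. As $|\kappa-\pi m|\le\pi/2$, formula \eqref{ind} applies, and $D_n\le2$. Note also that
\[
2\kappa(\kappa-\pi m)=\frac n{am}\,(X_n+\Delta q).
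\]

If $|X_n|\ge1$, then $2\kappa(\rho_n^\pm-\pi m)=X_n(1+o(1))$ for both signs. So $D_n=1$, as claimed.

If $|X_n|<1$, then $n-am=O(1/n)$. Hence $n/am=1+O(n^{-2})$ and $e^{-2i\kappa}=1+O(1/n)$. Moreover $e^{2i\theta_n^\pm}=\mp\zeta_n+O(1/n)$ and $w_1+w_2=\overline{\hat W(2\kappa)}$. Thus \eqref{rho} gives
\[
2\kappa(\rho_n^\pm-\pi m)=X_n\pm Y_n+o(1/n),
\]
and the three cases follow from \eqref{ind}.
\end{proof}

\begin{remark}
For $a=1$ and compactly supported $W$, this is Korotyaev's sign criterion \cite[Theorem 1.1]{K2} with a smaller error. For $a=1$ and $\Delta q\neq0$ it gives Zheludev's theorem under \eqref{tail}. The rate in \eqref{tail} cannot be relaxed: if $W\to0$ and $x^2W\to+\infty$, every open gap contains infinitely many eigenvalues, by a theorem of Rofe-Beketov (see \cite[Section 4]{KT}).
\end{remark}

We can now identify the correct exceptional set.

\begin{definition}
A real number $y$ belongs to $\F_a^*$ if, for some $C$, infinitely many pairs of positive integers satisfy
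\[
|m(n-am)-y|\le C/m .
\]
\end{definition}

Clearly $\F_a^*\subset\F_a$. (For more on $\F_a$ itself, see \cite{PSZ}.) Recall that the irrationality exponent $\mu(a)\in[2,\infty]$ is the supremum of the $\mu$ for which $|a-P/Q|<Q^{-\mu}$ has infinitely many rational solutions. It equals $2$ for almost every $a$.

\begin{proposition}\label{size}
\begin{itemize}
\item[(i)] For every $a>0$ the set $\F_a^*$ has Lebesgue measure zero. It is $\{0\}$ if $a$ is rational. If $a$ is irrational, $\dim\F_a^*=1-2/\mu(a)$.
\item[(ii)] For every $c\in\R$, the set $\{a>0:ac\in\F_a^*\}$ has dimension $2/3$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) For rational $a$, the nonzero values of $n-am$ are bounded away from $0$, which gives the claim. Let $a$ be irrational and fix $K>2$. To prove that $\Hm^d(\F_a^*\cap\{2/K\le|y|\le K/2\})=0$, it suffices to show that $\sum m^{-d}<\infty$, summed over the pairs with $1/K\le|m(n-am)|\le K$.

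Write such a pair as $(n,m)=j(P,Q)$ with $P,Q$ coprime. Put $e=Q(P-aQ)$ and $J=|e|^{-1/2}$. Then $m(n-am)=j^2e$, so $|e|\le K$ and $J/\sqrt K\le j\le J\sqrt K$. The fraction $P/Q$ therefore contributes $O_K(J^{1-d}Q^{-d})$ to the sum. Only $O_K(1)$ fractions occur with $2^i\le Q<2^{i+1}$, since they lie within $K4^{-i}$ of $a$ and are at least $4^{-i-1}$ apart. For $d=1$ the sum thus converges, whatever $a$ may be. If $\mu>\mu(a)$, then $J\le Q^{(\mu-2)/2}$ for large $Q$, and the contribution is $O_K(Q^{(1-d)\mu/2-1})$. The sum then converges for $1-2/\mu<d\le1$. Letting $K\to\infty$ gives measure zero and the upper bound for the dimension.

For the lower bound let $2<\mu<\mu(a)$ and $0<d<1-2/\mu$. Infinitely many fractions have $J\ge Q^{(\mu-2)/2}$, and we may assume that their $e$ have the same sign, say positive. The points $j^2e=(j/J)^2$ with $1\le j\le2J$ come within $5/J$ of every point of $[1,2]$. The corresponding $m=jQ$ is at most $2J^{\mu/(\mu-2)}$, so $m^{-d}\ge5/J$ for large $J$. Hence the intervals with centers $m(n-am)$ and radii $m^{-d}$ cover $[1,2]$ infinitely often. Mass transference, applied to the intervals of radii $1/m$, gives $\dim\F_a^*\ge d$.

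(ii) We have $m(n-am)-ac=(m^2+c)(a_{n,m}-a)$, where $a_{n,m}=mn/(m^2+c)$. So $ac\in\F_a^*$ exactly when $|a-a_{n,m}|\le Cm^{-3}$ infinitely often for some $C$. For $a$ in a bounded range, each $m$ has $O(m)$ relevant $n$, and $\sum m^{1-3d}$ converges for $d>2/3$. Conversely, $a_{n,m}=n/m+O(m^{-2})$. By Dirichlet's theorem, if $d<2/3$ then every irrational $a$ is within $m^{-3d}$ of infinitely many $a_{n,m}$. Mass transference completes the proof.
\end{proof}

Our main result is the following.

\begin{theorem}\label{main}
Let $a>0$ and $\Delta q\in\R$, and put $y=a\Delta q/2\pi^2$.
\begin{itemize}
\item[(i)] Assume \eqref{tail}, $\hat q_n=O(1/n)$ and $\hat W(\xi)=O(1/|\xi|)$. (This holds in the compact case if $q_{per}$ and $q_{def}$ are piecewise $C^1$, or merely of bounded variation on a period and on $[0,1]$.) If $y\notin\F_a^*$, every sufficiently high open gap contains exactly one eigenvalue.
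\item[(ii)] If $y\in\F_a^*$, there are piecewise linear $q_{per}$ and $q_{def}$, with the given $a$ and $\Delta q$, for which infinitely many gaps contain two eigenvalues. There are others for which infinitely many open gaps contain none.
\item[(iii)] Under \eqref{tail} alone, (i) holds with $\F_a$ in place of $\F_a^*$. This too is optimal: (ii) holds for every $y\in\F_a$, with continuous instead of piecewise linear $q_{per}$ and $q_{def}$.
\end{itemize}
\end{theorem}

By Proposition \ref{size}, the conclusion of (i) holds for every $a$ and almost every $\Delta q$. It also holds for every $\Delta q$ and all $a$ outside a set of dimension $2/3$. Neither exceptional set depends on the potentials.

\begin{proof}
Note that $X_n=\frac{2\pi^2}a(m(n-am)-y)$. In (i) we have $n|X_n|\to\infty$ and $Y_n=O(1/n)$. In the first part of (iii), $\liminf|X_n|>0$ and $Y_n\to0$. In both cases Theorem \ref{tri} gives $D_n=1$.

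For the constructions we use the compact case with $\bar q=0$. Along any sequence on which $X_n$ is bounded, $\kappa-\pi m=O(1/n)$. Expanding $e^{-2i(\kappa-\pi m)x}$ and applying the Riemann--Lebesgue lemma to $xq_{def}$, we get
\begin{equation}\label{coef}
\hat W(2\kappa)=\int_0^1q_{def}(x)e^{-2\pi imx}dx+o(1/n).
\end{equation}

In (ii), $|X_n|\le C/n$ for infinitely many $n$. For $K>0$ and $K'\in\R$ take
\begin{equation}\label{saw}
q_{per}(x)=2\pi K\Bigl(\frac xa-\frac12\Bigr)\ \text{ on }(0,a),\qquad q_{def}(x)=\Delta q+2\pi K'\Bigl(x-\frac12\Bigr).
\end{equation}
Then $\hat q_n=iK/n$. By Lemma \ref{nu}(iii), all high gaps are open and $\zeta_n\to i$. By \eqref{coef}, along our sequence,
\begin{equation}\label{sawY}
Y_n=\frac{K-aK'}n+o(1/n).
\end{equation}
Choose $K>C$. Theorem \ref{tri} gives $D_n=2$ along the sequence if $K'=0$, and $D_n=0$ if $K'=2K/a$.

If $y\in\F_a$, choose pairs $(n_k,m_k)$, increasing in both entries, with $A_k=|X_{n_k}|+1/n_k\le2^{-k}$. Take
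\[
q_{per}=4\sum_kA_k\cos(2\pi n_kx/a),\qquad q_{def}=\Delta q+4t\sum_kA_k\cos(2\pi m_kx).
\]
Now $\hat q_{n_k}=2A_k$, so these gaps are eventually open, and $Y_{n_k}=2A_k(1-t+o(1))$. For large $k$ we obtain $D_{n_k}=2$ if $t=0$ and $D_{n_k}=0$ if $t=2$.
\end{proof}

\subsection{Varying the period}

Theorem \ref{main} is optimal for a class of potentials. We now measure the exceptional set for individual potentials, whose gaps may be much wider or much narrower than $1/n$. Let $V$ and $U$ be real, locally integrable and $1$-periodic. Consider the compact case with
\[
q_{per}(x)=b^2V(bx+s),\qquad b=1/a,\qquad q_{def}=U|_{(0,1)} .
\]
The parameter $s\in[0,1]$ specifies where the crystal is cut. In this subsection $E_n^\pm,\tau_n,\gamma_n,\theta_n^\pm$ refer to $V$, so the band edges of $q_{per}$ are $b^2E_n^\pm$. Tildes denote the corresponding quantities for $U$.

\begin{lemma}\label{narrow}
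Let $b$ range over a compact subset of $(0,\infty)$. Let $n$ be large with $\gamma_n>0$, and let $m$ be an integer nearest to $nb$. Then $D_n=\mathbf 1\{\sigma^+>0\}+\mathbf 1\{\sigma^-<0\}$, where, uniformly in $b$ and $s$,
\[
\sigma^\pm=b^2\tau_n-\tilde\tau_m\pm\tfrac12\bigl(b^2\gamma_n-\tilde\gamma_m\cos\omega_{n,m}(s)\bigr)+O(\tilde\gamma_m/n)
\]
and $\omega_{n,m}(s)=2\pi ns+2\theta_n^+-2\tilde\theta_m^+$.
\end{lemma}

\begin{proof}
By \eqref{prufer}, $\rho_n^\pm=\pi nb+O(1/n)$, so \eqref{ind} applies. Also by \eqref{prufer}, the band edge solutions for $q_{per}$ have angles $\theta_n^\pm+\pi ns+O(1/n)$ at $x=0$.

Now change the scale from $\pi nb$ to $\pi m$. This acts on angles by an increasing map which commutes with adding $\pi$ and moves points by $O(1/n)$. It therefore preserves the sign of $\rho_n^\pm-\pi m$, and the new angles are again $\vartheta^\pm=\theta_n^\pm+\pi ns+O(1/n)$. By the definition of $\tilde\nu_m$, that sign is the sign of $\sigma^\pm=b^2E_n^\pm-\tilde\nu_m(\vartheta^\pm)$. Apply Lemma \ref{nu}(ii) to $V$ and to $U$.
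\end{proof}

Let $\E(s)$ be the set of $a>0$ for which $D_n\ne1$ in infinitely many open gaps. Let $\E_2(s)\subset\E(s)$ be the set for which $D_n=2$ infinitely often. Put
\[
S_V(d)=\sum_{n\ge1}n^{1-2d}\gamma_n^d,\qquad d_V=\inf\{d>0:S_V(d)<\infty\}\le1,
\]
and define $S_U$ and $d_U$ in the same way from $\tilde\gamma_n$.

\begin{theorem}\label{metric}
Let $0<d\le1$.
\begin{itemize}
\item[(i)] If $S_V(d)+S_U(d)<\infty$, then $\Hm^d(\E(s))=0$ for every $s$.
\item[(ii)] The formula
\[
\dim\E(s)=\dim\E_2(s)=\max(d_V,d_U)
\]
holds for every $s$ if $d_V>d_U$. It holds for almost every $s$ if $d_V=d_U$, or if only finitely many gaps of $V$ are closed.
\item[(iii)] Suppose that only finitely many gaps of $V$ are closed. Suppose also that one of the sequences $\gamma_n$, $\tilde\gamma_n$ eventually dominates a nonincreasing $\psi(n)>0$ with $\sum n^{1-2d}\psi(n)^d=\infty$. Then for almost every $s$ we have $\Hm^d(I\cap\E_2(s))=\Hm^d(I)$ for all intervals $I\subset(0,\infty)$.
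\end{itemize}
\end{theorem}

Part (ii) assumes no regularity of the gap lengths, and is an analogue of the nonmonotone Jarn\'ik--Besicovitch theorem \cite{HS}. Part (iii) is proved by the ubiquity method \cite{BDV}.

\begin{proof}
The map $a\mapsto1/a$ is locally bi-Lipschitz, so we may work with $b$ in a compact interval $I\subset(0,\infty)$; countably many such intervals suffice. We consider pairs $(n,m)$ with $n$ large, $\gamma_n>0$, and $m/n$ in a fixed compact neighborhood of $I$ in $(0,\infty)$. Put
\[
h_{n,m}=\gamma_n+\tilde\gamma_m,\qquad b_{n,m}=\sqrt{\tilde\tau_m/\tau_n}=m/n+O(n^{-2}).
\]
Then $|b^2\tau_n-\tilde\tau_m|\asymp n^2|b-b_{n,m}|$.

\emph{Upper bounds.} If $D_n\neq1$, then $\sigma^+$ and $\sigma^-$ are neither both positive nor both negative. Hence $|b-b_{n,m}|\le Ch_{n,m}/n^2$. Each $n$ occurs in $O(n)$ pairs and each $m$ in $O(m)$ pairs, so
\[
\sum(h_{n,m}/n^2)^d\le C\bigl(S_V(d)+S_U(d)\bigr).
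\]
This proves (i) and the upper bound in (ii).

\emph{Reduction of the lower bounds.} Put $c_0=\frac12\min_Ib^2$. Call a pair \emph{favorable} for $s$ if $\cos\omega_{n,m}(s)\le-\frac12$ or $\tilde\gamma_m\le c_0\gamma_n$. In either case $b^2\gamma_n-\tilde\gamma_m\cos\omega_{n,m}\ge ch_{n,m}$ on $I$, for a constant $c>0$. Let $B_{n,m}$ be the interval with center $b_{n,m}$ and radius $\eta h_{n,m}/n^2$. If $\eta>0$ is small enough, Lemma \ref{narrow} gives $D_n=2$ whenever the pair is favorable and $b\in I\cap B_{n,m}$. Consider the statement
\begin{equation}\label{full}
\text{almost every $b\in I$ lies in infinitely many $B_{n,m}^d$.}
\end{equation}
If \eqref{full} holds using only pairs favorable for $s$, mass transference gives the lower bound for $\Hm^d$ that we need.

We claim that \eqref{full} for all pairs implies \eqref{full} for favorable pairs, for almost every $s$. Fix $b$ lying in $B^d_{n_k,m_k}$ with $n_k\to\infty$. The set of $s$ with $\cos\omega_{n_k,m_k}(s)\le-\frac12$ has period $1/n_k$ and fills one third of each period. The $\limsup$ of these sets thus fills at least one third of every interval, and has full measure by the Lebesgue density theorem. Fubini's theorem proves the claim.

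\emph{Proof of (ii).} Let $0<d<d'<d_V$, $\epsilon=d'-d$ and $z_n=\gamma_n/n^2$. The series $\sum nz_n^{d'}$ diverges, and still does so after we discard those $n$ with $z_n^{d'}<n^{-2-\epsilon}$. Put $R_n=n^\epsilon z_n^{d'}$ for the remaining $n$, and $R_n=0$ otherwise. For large $n$ we have $\varphi(n)\ge n^{1-\epsilon}$ and $z_n\le n^{-2}$. Hence $\sum\varphi(n)R_n=\infty$, and the remaining large $n$ satisfy
\[
n^{-2}\le R_n\le n^{-\epsilon}z_n^d .
\]
By the Duffin--Schaeffer theorem, almost every $b$ has $|b-m/n|\le R_n$ infinitely often. For such pairs with $n$ large,
\begin{equation}\label{near}
|b-b_{n,m}|\le CR_n\le(\eta z_n)^d .
\end{equation}
This proves \eqref{full} for $d<d_V$. If all high gaps of $V$ are open, the same argument, with $a$ approximated by $n/m$ and with $\tilde\gamma_m$ in place of $\gamma_n$, proves \eqref{full} for $d<d_U$. Letting $d$ increase through a countable set gives the assertions for almost every $s$.

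Now let $d_U<d<d_V$ and fix any $s$. Unfavorable pairs have $\gamma_n<\tilde\gamma_m/c_0$, so their intervals $B_{n,m}^d$ have total length at most $CS_U(d)<\infty$. By the Borel--Cantelli lemma they can be omitted from \eqref{full}. This completes (ii).

\emph{Proof of (iii).} We verify \eqref{full}. There is a power of two $K$ such that $h_{n,m}\ge\psi(K2^j)$ for $2^j\le n<2^{j+1}$ and large $j$. So $B_{n,m}^d$ has radius at least $\beta_j4^{-j}$, where
\[
\beta_j=\min\{1,\ c\,4^{j(1-d)}\psi(K2^j)^d\}
\]
for some $c>0$. Cauchy condensation gives $\sum\beta_j=\infty$.

Let $I_0$ be any subinterval of $I$; the constants below do not depend on it. For large $j$ there are $\asymp|I_0|4^j$ reduced fractions $m/n\in I_0$ with $2^j\le n<2^{j+1}$. Let $f_j$ be the sum of the indicator functions of the intervals of radius $\beta_j4^{-j}$ about the corresponding $b_{n,m}$. The fractions are $4^{-j-1}$ apart and $b_{n,m}=m/n+O(4^{-j})$, so an interval of length $\ell$ contains $O(1+4^j\ell)$ of these centers. Therefore, for large $i\le j$,
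\[
\int f_j\asymp|I_0|\beta_j,\qquad \int f_if_j\le C|I_0|\bigl(\beta_i\beta_j+4^{i-j}\beta_j\bigr).
\]
Sum over any block of large indices with $T=\sum\beta_j\ge1$. The function $f=\sum f_j$ has $\int f\ge c|I_0|T$ and $\int f^2\le C|I_0|T^2$. By the Cauchy--Schwarz inequality, $f>0$ on a set of measure at least $c'|I_0|$. Blocks can begin arbitrarily late, so $\limsup B_{n,m}^d$ fills a fixed proportion of every $I_0$. The density theorem gives \eqref{full}.
\end{proof}

\begin{remark}
If $V,U\in L^p(0,1)$ for some $p>1$, then Lemma \ref{nu}(iii) and the Hausdorff--Young and H\"older inequalities give $S_V(1)+S_U(1)<\infty$. So for almost every $a$, all high open gaps contain exactly one eigenvalue. This fails for $p=1$. The integrable function $V=\sum_{n\ge2}\cos(2\pi nx)/\log n$ has $\gamma_n\sim1/\log n$. By (iii), for any defect and almost every $(a,s)$, infinitely many of its gaps contain two eigenvalues. If instead $\gamma_n\asymp n^{-\beta}$ with $\beta>0$, then $d_V=2/(2+\beta)$.
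\end{remark}

We finish with a case in which Theorem \ref{tri} determines the count in every high gap.

\begin{example}
As in the example of \cite{BR}, let $a=\phi$ be the golden mean and $\Delta q=22\pi^2/(\sqrt5\,\phi)$. Use the sawtooth potentials \eqref{saw}. The factorization $n^2-nm-m^2=(n-\phi m)(n+m/\phi)$ shows that
\[
m(n-\phi m)=\frac{n^2-nm-m^2}{\sqrt5}+O(m^{-2})
\]
whenever the left side is bounded. So $X_n=O(n^{-2})$ along the infinitely many solutions of $n^2-nm-m^2=11$, and $X_n$ stays away from zero for all other large $n$. By \eqref{sawY}, the high gaps indexed by these solutions all contain two eigenvalues if $K>\phi K'$, and all contain none if $K<\phi K'$. Every other high gap contains exactly one.
\end{example}

\section{Conclusion}

The rule of one eigenvalue per high gap survives a dislocation for almost all values of the parameters. For piecewise $C^1$ potentials the exact obstruction is the null set $\F_a^*$. The larger set $\F_a$ of Bronski and Rapti is the exact obstruction when no smoothness is assumed. In a resonant gap the count is decided by comparing the Diophantine error with the Fourier coefficients of the crystal and the defect.

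Two questions about individual potentials are not settled here. For irregular gap lengths, Theorem \ref{metric} gives the dimension of $\E(s)$ but not always its measure at the critical exponent. A complete answer would seem to require a Duffin--Schaeffer theorem for the displaced centers $b_{n,m}$. Also, when $d_V\le d_U$, our dimension formula excludes a null set of cuts, for which the two terms of $b^2\gamma_n-\tilde\gamma_m\cos\omega_{n,m}$ may cancel, and when $d_V<d_U$ it assumes that the high gaps of $V$ are open. It would be interesting to know the dimension in the remaining cases.

\end{document}
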